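\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\ep{\varepsilon}
\newcommand\mn{\medskip\noindent}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}

\title{A short proof of coexistence for spatial evolutionary games\\ with small selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider evolutionary games on $\ZZ^d$, $d\ge 3$, with payoff matrix ${\bf 1}+wG$ and Birth-Death or Death-Birth updating. Durrett \cite{D14} showed that three strategies coexist for small $w$ if the replicator equation for a modified matrix has a repelling function. His argument rests on the hydrodynamic limit of Cox, Durrett, and Perkins \cite{CDP}, a theorem on reaction diffusion systems, and a block construction with finite range of dependence.

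We give a short, self-contained proof that needs none of these results and works for any number of strategies. It is based on one concentration inequality, used twice. The first use closes the equation for the one-site probabilities, so that the repelling function can be applied to them directly. The second gives the exponential bound needed for a contour argument. The convergence of the game to a reaction diffusion equation is a by-product.
\end{abstract}

\section{Introduction}

Since the work of Maynard Smith and Price \cite{MSP}, biologists have modeled competing behaviors as strategies in a game whose payoff is fitness. Let $G_{ij}$ be the payoff to strategy $i$ against strategy $j$. If everyone interacts with everyone else, the frequencies obey the replicator equation
\begin{equation}\label{rep}
\frac{du_i}{dt}=u_i\big((Gu)_i-u\cdot Gu\big).
\end{equation}
Nowak and May \cite{NM} and Durrett and Levin \cite{DL} found that the outcome can change when individuals interact only with their neighbors. Our concern is with the question of when all the strategies persist in such a spatial model. A good case to keep in mind is

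\begin{example}\label{RPS}
{\bf Rock-paper-scissors.} Suppose that a win is worth 2 and a loss costs 1.
$$
\begin{matrix}
 & R & P & S\\
R & 0 & -1 & 2\\
P & 2 & 0 & -1\\
S & -1 & 2 & 0
\end{matrix}
$$
The columns sum to 1, and $G_{ij}+G_{ji}=1$ for $i\ne j$. So if $\phi(u)=-\sum_i\log(3u_i)$, then along solutions of \eqref{rep}
$$
\frac{d\phi}{dt}=-1+3\sum_{i<j}u_iu_j=-\frac32\sum_i(u_i-1/3)^2 .
$$
The function $\phi$ blows up when a strategy becomes rare, so no strategy is lost in the well mixed population. Since $\phi$ is also convex, averaging over space cannot increase it. This suggests that no strategy is lost on the lattice either.
\end{example}

The main theorem of \cite{D14} makes this reasoning rigorous when selection is small. The purpose of this paper is to give a simple proof of that theorem.

\section{Overview}

Let $d\ge3$, and let $p$ be an irreducible, symmetric, finite range probability kernel on $\ZZ^d$ with $p(0)=0$ and covariance matrix $\sigma^2I$. A configuration $\xi$ assigns a strategy in $\{1,\dots,n\}$ to each site. The fitness of $y$ is
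$$
\psi(y)=1+wg(y),\qquad g(y)=\sum_z p(z-y)\,G_{\xi(y),\xi(z)} .
$$
Site $x$ copies the strategy of $y$ at rate $p(y-x)c(x,y,\xi)$, where
\begin{equation}\label{rates}
c=\psi(y)\quad\hbox{(Birth-Death)},\qquad
c=\frac{\psi(y)}{\sum_z p(z-x)\psi(z)}\quad\hbox{(Death-Birth)}.
\end{equation}
When $w=0$ we have $c\equiv 1$, which is the voter model.

\mn
{\bf The modified game.} Consider coalescing random walks that jump at rate 1 according to $p$. We write $p(x|y,z)$ for the probability that the walks from $y$ and $z$ coalesce but never meet the walk from $x$, and define $p(x|y)$, $p(x|y|z)$ in the same way. Random starting points are averaged over. Let $v_1,v_2,v_3$ be independent with law $p$, let $\kappa=1/P(v_1+v_2=0)$, and set
\begin{center}
\begin{tabular}{lll}
Birth-Death: & $(X,Y,Z)=(0,v_1,v_1+v_2)$, & $\lambda=0$,\\
Death-Birth: & $(X,Y,Z)=(v_1,v_2,v_2+v_3)$, & $\lambda=p(v_1|v_2)/\kappa$.
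\end{tabular}
\end{center}
With $q_0=p(X|Y|Z)>0$ and $q_1=p(X|Y,Z)$, the modified game of \cite{D14} is
\begin{equation}\label{Hdef}
H_{ij}=G_{ij}+\frac{q_1}{q_0}(G_{ii}+G_{ij}-G_{ji}-G_{jj})-\frac{\lambda}{q_0}(G_{ij}-G_{ji}).
\end{equation}
Matrices of this form go back to the pair approximation of Ohtsuki and Nowak \cite{ON}.

\mn
{\bf Repelling functions.} Let $\Gamma=\{u\in\RR^n: u_i\ge0,\ \sum_iu_i=1\}$. Following \cite{D02,D14}, a continuous $\phi:\Gamma\to[0,\infty]$ is {\it repelling} for an ODE on $\Gamma$ if there are constants $0\le M,C<\infty$ such that
\begin{itemize}
\item[(i)] $\phi(u)=\infty$ if and only if some $u_i=0$;
\item[(ii)] for each $\delta>0$ there is a $c_\delta>0$ so that, along solutions, $\phi$ decreases at rate at least $c_\delta$ while $M+\delta<\phi<\infty$;
\item[(iii)] $\phi$ is convex;
\item[(iv)] $\phi(u)\le C(1+\sum_i\log(1/u_i))$.
\end{itemize}
No smoothness is assumed. Let $\Omega_0$ be the set of configurations in which every strategy occupies infinitely many sites.

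\begin{theorem}\label{main}
Consider either update rule, and suppose that the replicator equation for $H$ has a repelling function. Then for all sufficiently small $w>0$ the spatial game has a translation invariant stationary distribution that concentrates on $\Omega_0$.
\end{theorem}

\noindent
For $n=3$, and without the claim of translation invariance, this is the coexistence theorem in Section 8.1 of \cite{D14}. In Example \ref{RPS} the calculation for $G$ applies unchanged to $H$, so the three strategies coexist.

\mn
{\bf Earlier work.} The argument in \cite{D14} has three ingredients. The first is the convergence of the rescaled game to a PDE. It is proved for two types in \cite{CDP}, in nearly 30 pages, by comparing a dual process with branching Brownian motion. The second is a spreading theorem for the PDE from \cite{D02}. The third is a block construction, as in \cite{DN} and Chapter 6 of \cite{CDP}, for which the block events have to be localized. We know of no other proof of Theorem \ref{main}. The dual process approach is also the one taken in recent work on fast stirring \cite{D26}. Limit theorems for games on large finite graphs can be found in \cite{CD,Chen}.

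Several of our ideas come from earlier work. Influence sets are from \cite{DN}, and the way we split the rates follows \cite{CDP}. Applying the maximum principle to a convex function of the densities is the idea of \cite{D02}. The contour count is the usual one for oriented percolation \cite{D84}. The proof of our concentration inequality follows a known pattern, in which the oscillations of a function are tracked under the semigroup; see Section I.4 of Liggett \cite{L85} for covariances and Chazottes, Collet, and Redig \cite{CCR} for exponential moments. What we add is the observation that for these games the constant in the inequality stays bounded up to times of order $1/w$, and that this fact can replace both the hydrodynamic limit and the localization.

\mn
{\bf Plan of the paper.} Section \ref{sec:vmp} proves the concentration inequality. Sections \ref{sec:dual} and \ref{sec:react} use it to get a closed equation for the one-site probabilities. Theorem \ref{main} is proved in Section \ref{sec:coex}. In Section \ref{sec:pde}, which is not needed for coexistence, we recover the PDE limit. Two small facts about coalescence probabilities are postponed to Section \ref{sec:coal}. We do not revisit the construction of repelling functions for particular games, or the results of \cite{D14} on takeover and on equilibrium frequencies.

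We use two textbook results.
\begin{itemize}
\item {\it The local central limit theorem} (Section 2.1 of \cite{LL}). If $P_t$ is the transition kernel of the rate 1 walk with steps $p$, then
\begin{equation}\label{lclt}
\sup_x\left|t^{d/2}P_t(0,x)-(2\pi\sigma^2)^{-d/2}e^{-|x|^2/2\sigma^2t}\right|\to0\quad\hbox{as }t\to\infty .
\end{equation}
It follows that $P_t(0,x)\le Ct^{-d/2}$, and that for fixed $s$ and $y$ the total variation distance between $P_{t-s}(y,\cdot)$ and $P_t(0,\cdot)$ tends to 0.
\item {\it The construction of particle systems} (Theorem I.3.9 of \cite{L85}). Bounded, finite range, translation invariant rates define a Feller process. A continuous function whose oscillations at the individual sites are summable is in the domain of the generator, which acts on it by the usual sum over transitions.
\end{itemize}

\section{Voter model perturbations}\label{sec:vmp}

Let $K=1+3\max|G_{ij}|$ and suppose $w\le 1/K$. Under either rule $|c-1|\le Kw$. Moreover, when $p(y-x)>0$, $c(x,y,\xi)$ depends only on the strategies in $x+{\cal N}$, where ${\cal N}$ is the set of sites that can be reached from 0 in at most two steps.

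\mn
{\bf Construction.} For each pair $(x,y)$ take independent Poisson processes of {\it plain} arrows from $x$ to $y$ at rate $(1-Kw)p(y-x)$, and of {\it marked} arrows at rate $2Kw\,p(y-x)$. At a plain arrow $x$ copies $y$. A marked arrow carries an independent label, uniform on $[0,1]$, and $x$ copies $y$ if the label is at most $(c(x,y,\xi)-1+Kw)/2Kw$. This gives the rates in \eqref{rates}. Using $c\equiv1$ instead gives the voter model on the same space.

The {\it influence set} $I^{x,t}_s$, $0\le s\le t$, starts from $\{x\}$ and is built by reading the arrows backwards from time $t$. A plain arrow from a point $z$ of the set to $y$ replaces $z$ by $y$. A marked arrow from $z$ adds $z+{\cal N}$. The value of $\xi_t(x)$ is determined by the arrows and the values of $\xi_{t-s}$ on $I^{x,t}_s$. Plain arrows never increase the size of the set, and each point meets marked arrows at rate $2Kw$. Comparison with a branching process gives
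\begin{equation}\label{infl}
E|I^{x,t}_s|\le e^{2K|{\cal N}|ws}\le\Lambda\equiv e^{2K|{\cal N}|T}\qquad\hbox{for }s\le T/w .
\end{equation}

\begin{lemma}\label{conc}
Let $F(\xi)=\sum_x a(x)1(\xi(x)=i_x)$, where the $i_x$ are strategies, $a$ is summable, and $|a|\le1$. For any nonrandom $\xi_0$ and $t\le T/w$,
$$
E\exp\big(F(\xi_t)-EF(\xi_t)\big)\le\exp\big(C_T\,t\,\|a\|_2^2\big),\qquad\hbox{where }C_T=\Lambda^2e^\Lambda .
$$
\end{lemma}

\begin{proof}
Let $F_s(\xi)=E_\xi F(\xi_s)$ for $s\le t$. Use the same arrows to run the process from two configurations that differ only at $y$. The two runs agree at site $x$ at time $s$ unless $y\in I^{x,s}_s$. So changing the strategy at $y$ changes $F_s$ by at most
$$
\delta_s(y)=\sum_x|a(x)|\,P(y\in I^{x,s}_s).
$$
By translation invariance and \eqref{infl}, $\delta_s$ is the convolution of $|a|$ with a kernel of mass at most $\Lambda$. Hence $\|\delta_s\|_q\le\Lambda\|a\|_q$ for $q=1,2,\infty$. The case $q=1$ shows that $F_s$ and $e^{F_s}$ are in the domain of the generator.

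Let $\Phi(s)=E\exp(F_{t-s}(\xi_s))$, and let $\Delta_{x,y}$ be the change in $F_{t-s}(\xi_s)$ when $x$ copies $y$. The forward and backward equations give
$$
\Phi'(s)=E\Big[e^{F_{t-s}(\xi_s)}\sum_{x,y}p(y-x)c(x,y,\xi_s)\big(e^{\Delta_{x,y}}-1-\Delta_{x,y}\big)\Big].
$$
Since $c\le2$ and $|\Delta_{x,y}|\le\delta_{t-s}(x)\le\Lambda$, the sum is at most $e^\Lambda\|\delta_{t-s}\|_2^2\le C_T\|a\|_2^2$. Integrate, and note that $\Phi(0)=\exp(EF(\xi_t))$ and $\Phi(t)=E\exp(F(\xi_t))$.
\end{proof}

At times of order $1/w$ the lemma controls averages over many more than $1/w$ sites. A random walk has by then spread over about $w^{-d/2}$ sites, so for $d\ge3$ there is room to spare.

\section{Voter model duality}\label{sec:dual}

Let $e_1,\dots,e_n$ be the unit vectors in $\RR^n$ and write $\eta(x)=e_{\xi(x)}$. For nonrandom $\xi_0$, the vector of one-site probabilities on the slow time scale is
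$$
m(t,x)=E\eta_{t/w}(x)\in\Gamma .
$$

Fix sites $y_1,\dots,y_k$, not necessarily distinct, and a function $h$ of $k$ strategies. Run coalescing random walks $\zeta^1,\dots,\zeta^k$ from these sites forever, and give each of the resulting clusters an independent strategy with law $u\in\Gamma$. Let $\langle h\rangle_u$ be the expected value of $h$ at the strategies received by the $k$ walks. It is a polynomial in $u$. This is the familiar description \cite{HL} of the voter model equilibrium with densities $u$.

\begin{lemma}\label{voter}
Let $U_r(\xi)=\sum_yP_r(0,y)\eta(y)$. As $r\to\infty$,
$$
\sup_\xi\left|Eh\big(\xi(\zeta^1_r),\dots,\xi(\zeta^k_r)\big)-\langle h\rangle_{U_r(\xi)}\right|\to0 .
$$
\end{lemma}

\begin{proof}
Fix $s$, and modify the walks so that the clusters present at time $s$ move independently from then on. This changes each of the two terms by at most $2\|h\|_\infty$ times the probability of a coalescence after time $s$. That probability tends to 0 as $s\to\infty$, because there are at most $k-1$ coalescences.

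In the modified system, condition on the state at time $s$. The positions of the clusters at time $r$ are independent, and by \eqref{lclt} the law of each is within $o(1)$ of $P_r(0,\cdot)$ in total variation. If the laws were exactly $P_r(0,\cdot)$, the clusters would read independent strategies with law $U_r(\xi)$, and the two terms would be equal. Let $r\to\infty$, using bounded convergence, and then let $s\to\infty$.
\end{proof}

\begin{lemma}\label{loceq}
Fix $T$. As $w\to0$, uniformly in $\xi_0$, $x$, and $t\in[w^{1/4},T]$,
$$
Eh\big(\xi_{t/w}(x+y_1),\dots,\xi_{t/w}(x+y_k)\big)=\langle h\rangle_{m(t,x)}+o(1).
$$
\end{lemma}

\begin{proof}
We can take $x=0$. Let $r=w^{-3/4}$, $\xi'=\xi_{t/w-r}$, and $U=U_r(\xi')$. Follow the plain arrows backwards from $y_1,\dots,y_k$ for $r$ units of time, starting at time $t/w$. With probability at least $1-2kKwr=1-o(1)$ these paths meet no marked arrow. In that case the game agrees at the $k$ sites with the voter model started from $\xi'$ at time $t/w-r$. The backward paths of the voter model are coalescing random walks independent of $\xi'$. So by Lemma \ref{voter} the left-hand side is $E\langle h\rangle_U+o(1)$. The same comparison for the single site 0 gives $m(t,0)=EU+o(1)$.

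It remains to show that the variance of each coordinate $U^i$ of $U$ tends to 0. The weights $a(y)=P_r(0,y)$ have $\|a\|_2^2\le\|a\|_\infty\le Cr^{-3/2}=Cw^{9/8}$. Applying Lemma \ref{conc} to $\pm U^i$,
$$
1+\tfrac12\mathop{\rm var}(U^i)\le E\cosh(U^i-EU^i)\le\exp(C_TTCw^{1/8})\to1. \qedhere
$$
\end{proof}

\section{The reaction term}\label{sec:react}

Let $Am(x)=\sum_yp(y-x)(m(y)-m(x))$ be the generator of the random walk, and let
$$
f_i(u)=q_0\,u_i\big((Hu)_i-u\cdot Hu\big).
$$

\begin{lemma}\label{mean}
Fix $T$. As $w\to0$, uniformly in $\xi_0$, $x$, and $t\in[w^{1/4},T]$,
\begin{equation}\label{meq}
\frac{\partial m}{\partial t}=w^{-1}Am+f(m)+o(1).
\end{equation}
For $t\le w^{1/4}$ the error term is uniformly bounded.
\end{lemma}

\begin{proof}
The drift of $\eta(x)$ is $\sum_yp(y-x)c(x,y,\xi)(\eta(y)-\eta(x))$. It equals $A\eta(x)$, plus $w$ times a first order term, plus $O(w^2)$.

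\mn
{\bf Birth-Death dynamics.} The first order term is $\sum_yp(y-x)g(y)(\eta(y)-\eta(x))$.

\mn
{\bf Death-Birth dynamics.} Let $\bar g$ and $\bar\eta$ be the averages of $g(y)$ and $\eta(y)$ with weights $p(y-x)$. Then $c=1+w(g(y)-\bar g)+O(w^2)$, and the first order term is
$$
\sum_yp(y-x)(g(y)-\bar g)(\eta(y)-\eta(x))=\sum_yp(y-x)g(y)(\eta(y)-\bar\eta).
$$

In both cases the first order term is the average over $(X,Y,Z)$ of
$$
h(\xi(x+X),\xi(x+Y),\xi(x+Z)),\qquad\hbox{where }h(j,k,l)=(e_k-e_j)G_{kl}.
$$
By Lemma \ref{loceq}, it is enough to check that the average of $\langle h\rangle_u$ over $(X,Y,Z)$ is $f(u)$. If the walks from $X$ and $Y$ coalesce, then $h=0$. The other three patterns have probabilities $q_0$, $q_1$, and $q_2=p(X,Z|Y)$. Their contributions to coordinate $i$ are
$$
q_0u_i\big((Gu)_i-u\cdot Gu\big),\qquad q_1u_i\sum_j(G_{ii}-G_{jj})u_j,\qquad q_2u_i\sum_j(G_{ij}-G_{ji})u_j .
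$$
Lemma \ref{coal} below shows that $q_2=q_1-\lambda$, so by \eqref{Hdef} they add up to $q_0u_i((Hu)_i-u\cdot Gu)$. Finally, $u\cdot Gu=u\cdot Hu$ because $H-G$ is skew symmetric.
\end{proof}

\section{Coexistence}\label{sec:coex}

Let $\phi$ be a repelling function for the replicator equation for $H$. Let $L=\lceil w^{-1/2}\rceil$, and define a row of blocks
$$
Q_z=(zL,0,\dots,0)+\{0,\dots,L-1\}^d,\qquad z\in\ZZ .
$$
A block is {\it good} if each strategy occupies at least a fraction $\alpha$ of its sites, and is {\it bad} otherwise.

To choose $\alpha$, note that $du/dt=f(u)$ is a time change of the replicator equation for $H$. By (ii) there is a $\gamma>0$ so that its solutions satisfy
\begin{equation}\label{decay}
\phi(u(t))\le\phi(u(0))-3\gamma t\quad\hbox{for small $t>0$, whenever }M+1\le\phi(u(0))<\infty .
\end{equation}
Let $b=\gamma/(d\sigma^2)$. By (i) and continuity we can pick $0<\alpha\le1/(2n)$ so that
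\begin{equation}\label{alpha}
\phi(u)\le M+1+16db\quad\hbox{implies}\quad\min_iu_i\ge2\alpha .
\end{equation}

\subsection{Repelling functions}

The first step is to show that, in expectation, one good block produces two.

\begin{lemma}\label{spread}
There is a $T$ so that the following holds for all small $w$. If $Q_0$ is good in $\xi_0$, then $m_i(T,x)\ge2\alpha$ for all $i$ and all $x\in Q_0\cup Q_1$.
\end{lemma}

\begin{proof}
We begin with a crude bound. The path that follows plain arrows backwards from $x$ at time $t/w$ is a random walk with rate $1-Kw$. Given the path, it meets no marked arrow with probability $e^{-2Kt}$. Hence
$$
m_i(t,x)\ge e^{-2Kt}\sum_{y\in Q_0}P_{(1-Kw)t/w}(x,y)\,1(\xi_0(y)=i).
$$
At least $\alpha w^{-d/2}$ sites of $Q_0$ have strategy $i$, and $w|y|^2\le d$ on $Q_0$. So by \eqref{lclt}, for any $T$ and $R$, if $w$ is small then
$$
m_i(t,x)\ge\frac\alpha2\,e^{-2Kt}(2\pi\sigma^2t)^{-d/2}\exp\Big(-\frac{d+w|x|^2}{\sigma^2t}\Big)
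$$
for $1\le t\le T$ and $\sqrt w|x|\le R+1$. In this region (iv) gives
\begin{equation}\label{crude}
\phi(m(t,x))\le C_1\big(t+w|x|^2/t\big),
\end{equation}
where $C_1$ does not depend on $T$ or $R$.

Now choose $s\ge1$ with $C_1/s\le b/2$, then $T$ with $\gamma(T-s)>C_1s$, and then $R$ with $R^2\ge16d$ and $bR^2/2\ge C_1T$. Let
$$
\beta(t,x)=M+1+\gamma(T-t)+bw|x|^2 .
$$
We claim that if $w$ is small then
\begin{equation}\label{claim}
\phi(m(t,x))<\beta(t,x)\qquad\hbox{for }s\le t\le T,\ \sqrt w|x|\le R+1 .
\end{equation}
Since $w|x|^2\le16d$ on $Q_0\cup Q_1$, the lemma follows from \eqref{claim} at $t=T$ and \eqref{alpha}.

In the region of the claim, \eqref{crude} gives $\phi(m)\le C_1t+bw|x|^2/2$. By the choice of $T$ and $R$, the claim therefore holds when $t=s$, and also when $\sqrt w|x|>R$. If it fails, there is a first time $t>s$ and a site $x$ with $\sqrt w|x|\le R$ at which $\phi(m)=\beta$. Let $u=m(t,x)$, and let $\ell$ be a subgradient of $\phi$ at $u$, that is, a linear functional on vectors with sum 0 such that $\ell(u'-u)\le\phi(u')-\phi(u)$ for $u'\in\Gamma$. The point $u$ lies in $\{\phi\le M+1+\gamma T+bR^2\}$, a compact subset of the interior of $\Gamma$. So the norm of $\ell$ has a bound that does not depend on $w$ or $\xi_0$.

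For $s\le t'\le t$ and $\sqrt w|y|\le R+1$, a set of sites that includes all the neighbors of $x$,
$$
\ell\big(m(t',y)-u\big)\le\phi(m(t',y))-\phi(u)\le\beta(t',y)-\beta(t,x).
$$
Taking $y=x$ and $t'\uparrow t$ gives the first inequality below. Taking $t'=t$ and averaging over $y$ gives the second, because $A|x|^2=d\sigma^2$. The third follows from \eqref{decay}, because $\phi(u)=\beta(t,x)\ge M+1$.
$$
\ell(\partial m/\partial t)\ge-\gamma,\qquad\ell(w^{-1}Am)\le\gamma,\qquad\ell(f(u))\le-3\gamma .
$$
Applying $\ell$ to \eqref{meq} now yields $-\gamma\le-2\gamma+o(1)$, which is false for small $w$.
\end{proof}

\subsection{Many blocks at once}

Fix $T$ as in Lemma \ref{spread} and let $\tau=T/w$. The events that different blocks are bad are dependent, but Lemma \ref{conc} bounds the probability of their intersection directly.

\begin{lemma}\label{many}
Let $\rho=n\exp(C_TT-\alpha w^{-1/4})$, and let $w$ be small. If $V\subset\ZZ$ is finite, and for each $z\in V$ either $Q_z$ or $Q_{z-1}$ is good in $\xi_0$, then
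$$
P(Q_z\hbox{ is bad at time $\tau$ for all }z\in V)\le\rho^{|V|}.
$$
\end{lemma}

\begin{proof}
Choose a strategy $i_z$ for each $z\in V$, and let $D_z(\xi)$ be the fraction of $Q_z$ occupied by $i_z$. By Lemma \ref{spread} and translation invariance, $ED_z(\xi_\tau)\ge2\alpha$. Apply Lemma \ref{conc} to $F=-w^{-1/4}\sum_{z\in V}D_z$. Since $L^{-d}\le w^{3/2}$, the weights have $|a|\le1$ and
$$
\tau\|a\|_2^2=Tw^{-3/2}L^{-d}|V|\le T|V| .
$$
If $D_z(\xi_\tau)<\alpha$ for all $z\in V$, then $F(\xi_\tau)-EF(\xi_\tau)\ge\alpha w^{-1/4}|V|$. By Markov's inequality this has probability at most $(\rho/n)^{|V|}$. Now sum over the $n^{|V|}$ choices of the $i_z$.
\end{proof}

\begin{lemma}\label{contour}
If $w$ is small and all blocks are good at time $0$, then $Q_0$ is good at time $J\tau$ with probability at least $1/2$, for every integer $J\ge1$.
\end{lemma}

\begin{proof}
Call $(z,j)$ {\it closed} if $j\ge1$ and $Q_z$ is bad at time $j\tau$, although $Q_z$ or $Q_{z-1}$ was good at time $(j-1)\tau$. All other points are {\it open}. By Lemma \ref{many} and the Markov property, applied one row at a time, any $k$ given points are all closed with probability at most $\rho^k$.

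Let ${\cal C}$ be the set of points that can be reached from $(0,J)$ by paths of open points, with steps from $(z,j)$ to $(z,j-1)$ or $(z-1,j-1)$. Suppose $Q_0$ is bad at time $J\tau$. By induction along the path, $Q_z$ is bad at time $j\tau$ for every $(z,j)\in{\cal C}$. So ${\cal C}$ does not reach row 0, and is finite.

Change coordinates so that $(0,J)$ is the origin of $\ZZ^2$ and the two steps go up and to the right. If the origin is open, surround each point of ${\cal C}$ by a unit square and fill in the holes. The boundary is a circuit, of some length $k\ge4$, that contains the left side of the square at the origin. There are at most $3^k$ such circuits. Half of the edges of the circuit are top or right sides of squares of ${\cal C}$. The point just across such an edge is closed, since it is not in ${\cal C}$, and no point lies across more than two of them. So the circuit determines at least $k/4$ points that are all closed. Hence
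$$
P(Q_0\hbox{ is bad at time }J\tau)\le\rho+\sum_{k\ge4}3^k\rho^{k/4},
$$
and $\rho\to0$ as $w\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $S_t$ be the semigroup of the game. Let $\mu$ be the law of the configuration in which $\xi(x)$ is congruent to $x_1+\theta$ modulo $n$, with $\theta$ uniform on $\{1,\dots,n\}$. This law is translation invariant. Since $\alpha\le1/(2n)$, all blocks are good once $L\ge n$.

Let $\pi$ be a subsequential limit of $J^{-1}\sum_{j=1}^J\mu S_{j\tau}$. It is translation invariant, and $\pi S_\tau=\pi$ by the Feller property. By Lemma \ref{contour} and translation invariance, each block is good with $\pi$-probability at least $1/2$. So with probability at least $1/2$ infinitely many blocks are good, and $\pi(\Omega_0)\ge1/2$.

A process started in $\Omega_0$ is almost surely in $\Omega_0$ at time $t$, because the sites independently have a fixed positive probability of sending out no arrow by then. So the translation invariant stationary distribution $\nu=\tau^{-1}\int_0^\tau\pi S_t\,dt$ has $\nu(\Omega_0)\ge1/2$. Let $\nu_0$ be the restriction of $\nu$ to $\Omega_0$. The measure $\nu_0S_t$ is carried by $\Omega_0$ and is at most $\nu S_t=\nu$, so $\nu_0S_t\le\nu_0$. The two sides have the same mass, and hence are equal. Normalizing $\nu_0$ completes the proof. \qed

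\section{PDE limit}\label{sec:pde}

Lemma \ref{mean} also gives the limit theorem for these games that is stated in Sections 3 and 5 of \cite{D14}. Let $\ep=\sqrt w$, fix $0<\varrho<1$, and partition $\ZZ^d$ into cubes of side $\lceil\ep^{\varrho-1}\rceil$. Random initial configurations have {\it density} $v$ if the average of $\eta_0$ over the cube containing $x$, minus $v(\ep x)$, tends to 0 in probability, uniformly for $\ep x$ in bounded sets.

\begin{theorem}\label{pde}
Suppose the initial configurations have a continuous density $v:\RR^d\to\Gamma$. If $t>0$ and $\ep x_\ep\to y$, then $P(\xi_{t/w}(x_\ep)=i)\to u_i(t,y)$, where
$$
\frac{\partial u}{\partial t}=\frac{\sigma^2}2\Delta u+f(u),\qquad u(0,\cdot)=v .
$$
\end{theorem}

\begin{proof}
Extend $f$ from $\Gamma$ to a bounded function on $\RR^n$ with Lipschitz constant $C_f$. (The conclusion shows that $u$ stays in $\Gamma$, so the extension does not matter.) Let $B_t$ be the semigroup generated by $\sigma^2\Delta/2$, and define $m$ conditionally on $\xi_0$. The PDE and \eqref{meq} have the integral forms
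\begin{align*}
u(t)&=B_tv+\int_0^tB_{t-s}f(u(s))\,ds,\\
m(t)&=P_{t/w}\eta_0+\int_0^tP_{(t-s)/w}f(m(s))\,ds+o(1).
\end{align*}
The first has a unique bounded continuous solution, by Picard iteration. Along any sequence $\ep\to0$, put
$$
e(t)=\lim_{R\to\infty}\limsup_{\ep\to0}\sup_{\ep|x|\le R}E|m(t,x)-u(t,\ep x)| .
$$
By \eqref{lclt} the kernel $P_{t/w}(x,\cdot)$ can be replaced by a Gaussian, which is almost constant on each cube. So the hypothesis implies $E|P_{t/w}\eta_0(x)-B_tv(\ep x)|\to0$, uniformly for $\ep x$ in bounded sets. For $s<t$, the central limit theorem shows that the difference of the two integrands contributes at most $C_fe(s)$ in the limit. Fatou's lemma gives $e(t)\le C_f\int_0^te(s)\,ds$ for $t>0$. Since $e$ is bounded, Gronwall's inequality implies $e(t)=0$.
\end{proof}

\section{Two facts about coalescence}\label{sec:coal}

The identity in the next lemma appears in Section 4 of \cite{D14}. We include a proof to keep the paper self-contained.

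\begin{lemma}\label{coal}
For either update rule, $q_1-q_2=\lambda$ and $q_0>0$.
\end{lemma}

\begin{proof}
Considering what happens to the third walk, we have
$$
p(X|Z)=q_0+q_1+p(X,Y|Z),\qquad p(Y|Z)=q_0+q_2+p(X,Y|Z),
$$
so $q_1-q_2=p(X|Z)-p(Y|Z)$. Let $\chi(x)$ be the probability that the walk started at $x$ never visits 0, with $\chi(0)=0$. By symmetry of $p$, $p(x|y)=\chi(y-x)$. Let $W_k$ be the sum of $k$ independent steps, and let $\chi_k=E\chi(W_k)$. The average $\sum_yp(y-x)\chi(y)$ equals $\chi(x)$ if $x\ne0$, and equals $\chi_1$ if $x=0$. Hence
$$
\chi_{k+1}=\chi_k+P(W_k=0)\chi_1 .
$$
This gives $\chi_2=\chi_1$ and $\chi_3=\chi_1+\chi_1/\kappa$. For Birth-Death updating, $q_1-q_2=\chi_2-\chi_1=0$. For Death-Birth updating, $q_1-q_2=\chi_3-\chi_1=\chi_2/\kappa=p(v_1|v_2)/\kappa$.

For the second claim, note that $X,Y,Z$ are distinct with positive probability. Pick $v$ with $p(v)>0$, and order the three walks by their inner products with $v$. With positive probability the leading walk takes $2N$ steps $v$, and then the middle one takes $N$ steps $v$, before anything else happens. No collision occurs during these moves, and afterwards the walks are at distance at least $N$ from each other. If $N$ is large, transience implies that with positive probability they never meet.
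\end{proof}

\begin{thebibliography}{99}

\bibitem{CCR} Chazottes, J.-R., Collet, P., and Redig, F. (2021) Evolution of concentration under lattice spin-flip dynamics. {\it J. Stat. Phys.} 184.

\bibitem{Chen} Chen, Y.-T. (2020) The replicator equation in stochastic spatial evolutionary games. arXiv:2010.06025.

\bibitem{CD} Cox, J.T., and Durrett, R. (2016) Evolutionary games on the torus with weak selection. {\it Stoch. Proc. Appl.} 126, 2388--2409.

\bibitem{CDP} Cox, J.T., Durrett, R., and Perkins, E.A. (2013) Voter model perturbations and reaction diffusion equations. {\it Ast\'erisque} 349. arXiv:1103.1676.

\bibitem{D84} Durrett, R. (1984) Oriented percolation in two dimensions. {\it Ann. Probab.} 12, 999--1040.

\bibitem{D02} Durrett, R. (2002) Mutual invadability implies coexistence in spatial models. {\it Mem. Amer. Math. Soc.} 156, no. 740.

\bibitem{D14} Durrett, R. (2014) Spatial evolutionary games with small selection coefficients. {\it Electron. J. Probab.} 19. arXiv:1406.5876.

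\bibitem{D26} Durrett, R. (2026) Discontinuous phase transitions in the one-dimensional pair and triplet creation processes. arXiv:2608.29878.

\bibitem{DL} Durrett, R., and Levin, S. (1994) The importance of being discrete (and spatial). {\it Theor. Pop. Biol.} 46, 363--394.

\bibitem{DN} Durrett, R., and Neuhauser, C. (1994) Particle systems and reaction-diffusion equations. {\it Ann. Probab.} 22, 289--333.

\bibitem{HL} Holley, R.A., and Liggett, T.M. (1975) Ergodic theorems for weakly interacting infinite systems and the voter model. {\it Ann. Probab.} 3, 643--663.

\bibitem{LL} Lawler, G.F., and Limic, V. (2010) {\it Random Walk: A Modern Introduction.} Cambridge University Press.

\bibitem{L85} Liggett, T.M. (1985) {\it Interacting Particle Systems.} Springer, New York.

\bibitem{MSP} Maynard Smith, J., and Price, G.R. (1973) The logic of animal conflict. {\it Nature} 246, 15--18.

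\bibitem{NM} Nowak, M.A., and May, R.M. (1992) Evolutionary games and spatial chaos. {\it Nature} 359, 826--829.

\bibitem{ON} Ohtsuki, H., and Nowak, M.A. (2006) The replicator equation on graphs. {\it J. Theor. Biol.} 243, 86--97.

\end{thebibliography}

\end{document}
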